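\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\writhe}{wr}

\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\BN}{\mathrm{BN}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\can}[1]{{\mathfrak s}_{#1}}
\newcommand{\symun}{{\mathfrak S}_{\ul n}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\pr}{{\cap}}
\newcommand{\obd}{\overline{d}}

\title{A triangular basis for coloured Bar-Natan theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mackaay and Turner's calculation of the
Bar-Natan homology of coloured links. One triangular change of basis
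splits the complex into its symmetric part and a contractible part.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{khovanov} Khovanov categorified the coloured Jones polynomial
by arranging the homology groups of the cables of a framed link into a
complex, with a differential that removes neighbouring strands along
annuli. Mackaay and Turner \cite{mt} carried out this construction with
Bar-Natan's filtered theory over $\FF$ and determined the outcome. For
a link $L$ with colours $\ul n=(n_1,\ldots,n_k)$, their main theorem
says that the homology lies in degree zero, where it equals
\[
\BN^*(L^{\ul n})^{\symun},
\]
the symmetric part of the Bar-Natan homology of the cable $L^{\ul n}$.

Their proof introduces a family of auxiliary complexes related by long
exact sequences. It finds the zeroth homology of these, eliminates the
first by induction and a count of dimensions, and eliminates the rest
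by a double induction. The closest earlier result is Theorem~1 of
\cite{khovanov}, on a resolution of the irreducible representations of
$\mathfrak{sl}_2$. Khovanov also finds the zeroth homology first and
then uses induction and a long exact sequence. More recently Ritter von
Merkl \cite{merkl} identified the homology of the cabling complex with
the symmetric part for ordinary Khovanov homology, but over fields of
characteristic zero.

In this paper we write the generators of the complex as words and order
them lexicographically. Looking at the least word in each differential
gives a basis from which the homology can be read off, in all degrees
and for any number of components at once. No auxiliary complex, exact
sequence, induction on the colours or count of dimensions is needed. We
use no result of \cite{mt}. From the uncoloured theory we take only the
definition of the cobordism maps and the basis of canonical generators.

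Least-word arguments are a classical tool for resolutions of
associative algebras; see Priddy \cite{priddy} and Anick \cite{anick}.
In that language the complex of words for a knot is dual to a
homogeneous piece of the standard free differential graded resolution
of a polynomial ring in two variables, and the way we pair words is a
Morse matching in the sense of \cite{skoldberg}. Our contribution is to
apply the idea to the cabling complex, where it takes a few lines and
requires none of this theory.

In Section \ref{sec:setup} we set up the coloured theory and work out
the maps induced by cobordisms. The basis is constructed in Section
\ref{sec:homology}, which leads to the main result, Theorem
\ref{thm:main}. Section \ref{sec:grading} recovers the internal
gradings, and Section \ref{sec:reversed} treats the complex with its
arrows reversed. Statements from \cite{mt} are numbered as in the arXiv
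version.

\section{Setting up coloured Bar-Natan theory}\label{sec:setup}

\subsection{Bar-Natan theory}
The Bar-Natan homology $\BN^*(D)$ of an oriented link diagram $D$ is
obtained from the cube of smoothings of $D$ and the Frobenius algebra
$\FF[x]/(x^2+x)$, see \cite{barnatan,turner}. In the basis $a=1+x$,
$b=x$ this algebra has unit $a+b$ and structure maps
\[
a^2=a,\quad b^2=b,\quad ab=0,\qquad
\Delta(a)=a\otimes a,\quad \Delta(b)=b\otimes b,\qquad
\epsilon(a)=\epsilon(b)=1.
\]

Shade the regions of $D$ like a chessboard, leaving the unbounded one
white. Let $\theta$ be any orientation of $D$, not necessarily the
given orientation $\theta_0$. Smooth each crossing compatibly with
$\theta$, and label a resulting circle by $a$ if the shading is on its
left and by $b$ otherwise. This defines a cycle $\can\theta$, the
\emph{canonical generator}. The following analogue of a theorem of Lee
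\cite{lee} is due to Turner \cite[Section 3.1]{turner}; see also
\cite[Proposition 2.1]{ls}.

\begin{thm}\label{thm:basis}
The classes $[\can\theta]$, one for each orientation $\theta$ of $D$,
form a basis of $\BN^*(D)$.
\end{thm}

The homological degree of $\can\theta$ is the number of negative
crossings for $\theta$ minus the number for $\theta_0$. In terms of the
writhe,
\begin{equation}\label{eq:degree}
\deg[\can\theta]=\tfrac12\bigl(\writhe(\theta_0)-\writhe(\theta)\bigr).
\end{equation}

\subsection{Cobordism maps}
An oriented link cobordism $S$ from $D$ to $D'$, presented as a movie,
induces a map $S_*\colon\BN^*(D)\to\BN^*(D')$ preserving the
homological degree \cite{barnatan}. A birth acts by the unit, a death
by the counit, and a saddle by multiplication or comultiplication. A
Reidemeister move acts by a homotopy equivalence made of cobordisms
between smoothings, each of which is a product outside the disc where
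the move takes place.

Any orientation $o$ of $S$ restricts to orientations $o|_D$ and
$o|_{D'}$, with the convention that these agree when $S$ is a product.
The next lemma is the mod 2 form of Rasmussen's formula for Lee's
theory \cite[Proposition 4.1]{rasmussen}. We include a proof, in which
Reidemeister moves are handled by idempotents in the spirit of
\cite{bm}.

\begin{lem}\label{lem:cob}
We have $S_*[\can\theta]=\sum_o[\can{o|_{D'}}]$, the sum being over the
orientations $o$ of $S$ with $o|_D=\theta$.
\end{lem}

\begin{proof}
An orientation of a composite cobordism is a pair of orientations which
agree along the middle link, so it is enough to consider a single move.
Such a move does not alter the shading outside its disc.

For a birth, the two terms of the unit $a+b$ correspond to the two
orientations of the new circle. For a death we use
$\epsilon(a)=\epsilon(b)=1$.

The two arcs of a saddle face each other across a region. They have the
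same label exactly when they run in opposite directions, which is also
exactly when $\theta$ extends over $S$. In that case the extension is
unique, and multiplication or comultiplication passes the common label
to the new circles, as required. Otherwise the arcs lie on distinct
circles and we get $ab=0$.

For a Reidemeister move, choose a point $p$ on each component outside
the disc, and let $x_p$ be the chain map multiplying the label of the
circle through $p$ by $x$. As $xa=0$ and $xb=b$, the class
$[\can\theta]$ is an eigenvector of $x_p$ whose eigenvalue records the
direction of $\theta$ at $p$. By Theorem \ref{thm:basis} the joint
eigenspaces are therefore the lines $\FF[\can\theta]$. The isomorphism
$S_*$ commutes with each $x_p$, so it maps the line of $\theta$ onto
the line of the corresponding orientation of $D'$. A line over $\FF$
has only one non-zero vector.
\end{proof}

\subsection{The coloured complex}
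Let $L$ be an oriented framed link whose components $L_1,\ldots,L_k$
have colours $n_1,\ldots,n_k$, and fix a blackboard framed diagram $D$.
The cable $L^{\ul n}$ has $n_j$ parallel strands in place of $L_j$.
These are numbered from left to right and oriented alternately, the
first in the direction of $L_j$.

A \emph{pairing} $s$ is a set of disjoint pairs, each consisting of two
consecutive strands over the same component. (In \cite{mt} this is a
vector of dot-rows.) Deleting the paired strands from the diagram of
$L^{\ul n}$ leaves a smaller alternately oriented cable $D_s$. If $s'$
is $s$ with one more pair, let $S_{s,s'}$ be the cobordism from $D_s$
to $D_{s'}$ which joins the two strands of that pair by an annulus and
is a product on the others. Set
\[
C^i=\bigoplus_{|s|=i}\BN^*(D_s),\qquad d=\sum_{s,s'}(S_{s,s'})_*.
\]
The \emph{coloured Bar-Natan homology} $\BN^i_{\ul n}(L)$ is the
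homology of the complex $(C^*,d)$ in degree $i$. The grading of the
groups $\BN^*(D_s)$ gives it a second, \emph{internal} grading.

Given any orientation of the cable, mark a strand over $L_j$ with $\up$
if it runs in the direction of $L_j$ and with $\dn$ if not. The group
$\symun={\mathfrak S}_{n_1}\times\cdots\times{\mathfrak S}_{n_k}$
permutes the marks over each component. Thus it permutes the canonical
generators, and acts on $C^0=\BN^*(L^{\ul n})$.

\section{Calculating the homology}\label{sec:homology}

By Theorem \ref{thm:basis}, $C^*$ has one basis element for each
pairing $s$ and orientation of $D_s$. We record it as a \emph{word}.
Reading the strands in order, write the mark of each unpaired strand, a
single letter $\pr$ for each pair, and a bar between one component and
the next. For example $\up\pr\dn\up\,|\,\pr$ is a word for
$\ul n=(5,2)$. The words are all the strings of $k$ blocks in which the
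$j$'th block has size $n_j$, an arrow counting once and $\pr$ twice.
The degree of a word is its number of $\pr$'s. A \emph{subword} will
always consist of consecutive symbols.

\begin{lem}\label{lem:words}
For a word $w$, the differential $dw$ is the sum of all words obtained
from $w$ by replacing one subword $\up\dn$ or $\dn\up$ with $\pr$.
\end{lem}

\begin{proof}
The pairs that can be added to $s$ correspond to the subwords of $w$
made of two arrows. The orientations of the two strands extend over the
annulus if and only if the arrows are opposite, and then uniquely. Now
apply Lemma \ref{lem:cob}.
\end{proof}

Call a subword $\up\dn$ or $\pr$ a \emph{defect}, and let $P$ be the
set of words whose first defect is $\up\dn$. By an \emph{orbit sum} we
mean the sum of the words in one $\symun$-orbit in degree zero. The
orbit sums form a basis of $\BN^*(L^{\ul n})^{\symun}$.

\begin{prop}\label{prop:triangular}
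The orbit sums, the words $w\in P$ and their differentials $dw$
together form a basis of $C^*$.
\end{prop}

\begin{proof}
Order the words lexicographically with $\dn<\pr<\up$. (The sizes of the
blocks are fixed, so two words never first differ at a bar.) We show
that each word is the least term of exactly one vector in the list. The
list is then unitriangular with respect to the basis of words. There
are three kinds of word.

\begin{enumerate}
\item A word with no defect has all its blocks of the form
$\dn\cdots\dn\up\cdots\up$. Each orbit contains exactly one such word,
and it is the least term of the orbit sum.

\item A word in $P$ is its own least term. It can be written uniquely
as $u\up\dn v$ where $u$ has no defect.

\item Any other word can be written uniquely as $u\pr v$ where $u$ has
no defect, so these words correspond bijectively to those in $P$. We
claim that $u\pr v$ is the least term of $d(u\up\dn v)$. It arises by
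replacing the displayed $\up\dn$. A replacement starting further left
takes place in $u\up$, which has no defect, so it turns $\dn\up$ into
$\pr$; the result first differs from $u\pr v$ by having $\pr$ in place
of $\dn$. A replacement starting further right gives a word beginning
with $u\up$. In both cases the result is greater than $u\pr v$.
\qedhere
\end{enumerate}
\end{proof}

We can now prove Theorem 4.4 of \cite{mt}. The case $k=1$ is their
Theorem 3.7.

\begin{thm}\label{thm:main}
For every oriented framed link $L$ and every colouring $\ul n$,
\[
\BN^i_{\ul n}(L)=\begin{cases}
\BN^*(L^{\ul n})^{\symun} & i=0\\
0 & i\neq 0.
\end{cases}
\]
\end{thm}

\begin{proof}
Let $I=\BN^*(L^{\ul n})^{\symun}$ and let $W$ be the span of $P$.
Proposition \ref{prop:triangular} says that
\[
C^*=I\oplus W\oplus dW
\]
and that $d$ is injective on $W$. An orbit sum contains $u\up\dn v$ if
and only if it contains $u\dn\up v$, so each word $u\pr v$ occurs in
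its differential twice or not at all. Hence $dI=0$. Since $d^2=0$, it
follows that $\Ker d=I\oplus dW$ and $\Image d=dW$. As $I$ lies in
degree zero, this is the assertion.
\end{proof}

\begin{cor}
The total dimension of $\BN^*_{\ul n}(L)$ is $\prod_{j=1}^k(n_j+1)$.
\end{cor}

\begin{proof}
An orbit is determined by the number of $\up$'s in each block.
\end{proof}

For a knot, Lemma \ref{lem:words} shows that $C^*$ is the mod 2
reduction of the complex of representations in
\cite[Theorem 1]{khovanov}. If Khovanov's signs are put back, the orbit
sums remain cocycles and the diagonal entries in Proposition
\ref{prop:triangular} become $\pm1$. So the same argument also proves
his theorem, over any commutative ring.

\section{Calculating the internal grading}\label{sec:grading}

For a word of degree zero let $t_j$ be the number of $\up$'s minus the
number of $\dn$'s in the $j$'th block. The orbits are indexed by the
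vectors $\ul t=(t_1,\ldots,t_k)$ with
$t_j\in\{-n_j,-n_j+2,\ldots,n_j\}$, and we write $\alpha_{\ul t}$ for
the orbit sum. Let $\varepsilon_j\in\{0,1\}$ be the parity of $n_j$,
and let $\lk(L_j,L_j)$ denote the framing of $L_j$.

\begin{thm}\label{thm:grading}
The basis element $\alpha_{\ul t}$ of $\BN^0_{\ul n}(L)$ is homogeneous
of internal degree
\[
\frac12\sum_{j,l=1}^k(\varepsilon_j\varepsilon_l-t_jt_l)\lk(L_j,L_l).
\]
\end{thm}

\begin{proof}
Take any orientation in the orbit $\ul t$. A crossing of $D$ of sign
$c$ between $L_j$ and $L_l$ gives crossings of the cable whose signs
add up to $c\,t_jt_l$. The writhe of the cable is therefore
$\sum_{j,l}t_jt_l\lk(L_j,L_l)$. The alternating orientation has
$t_j=\varepsilon_j$, and \eqref{eq:degree} gives the result.
\end{proof}

To compare this with \cite[Theorem 4.6]{mt}, suppose an orientation in
the orbit comes from the alternating one by reversing a set $E_j$ of
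strands over each $L_j$. Put
\[
A_j=\sum_{r\in E_j}(-1)^{r-1},\qquad B_j=\sum_{r\notin E_j}(-1)^{r-1}.
\]
Then $\varepsilon_j=B_j+A_j$ and $t_j=B_j-A_j$, so the degree is
$2\sum_{j,l}A_jB_l\lk(L_j,L_l)$. This is their formula, since $A_jB_l$
is their coefficient $\lambda_{j,l}$. Taking $k=1$ and $t_1=\pm2r$ or
$\pm(2r+1)$ gives their Theorem 3.9, as follows.

\begin{cor}
Let $K$ be a knot with framing $f$ and colour $n$. For even $n$, the
group $\BN^0_n(K)$ has a basis with one element in internal degree $0$
and, for each $1\leq r\leq n/2$, two in degree $-2r^2f$. For odd $n$ it
has a basis with, for each $0\leq r\leq (n-1)/2$, two elements in
degree $-2r(r+1)f$.
\end{cor}

\section{Khovanov's reversed complex}\label{sec:reversed}

Khovanov also proposed running the cobordisms $S_{s,s'}$ backwards,
which gives a differential $\obd\colon C^i\to C^{i-1}$. The description
by words yields the comparison stated in \cite[Theorem 5.2]{mt}.

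\begin{thm}
For all $i$ there is an isomorphism $H_i(C^*,\obd)\cong\BN^i_{\ul n}(L)$
preserving the internal grading.
\end{thm}

\begin{proof}
A reversed annulus has two orientations, and they induce $\up\dn$ and
$\dn\up$ on the two new strands. By Lemma \ref{lem:cob}, $\obd$
replaces one letter $\pr$ with $\up\dn+\dn\up$, summing over all such
letters. Thus $\obd$ is the transpose of $d$ in the basis of words.
Words are homogeneous for the internal grading, so in each internal
degree the two complexes are dual finite-dimensional complexes over a
field, and their homology groups have the same dimensions.
\end{proof}

The argument for this statement in the arXiv version of \cite{mt}
identifies the homology with $\Ker d\cap\Ker\obd$, a step which can
fail in characteristic two. For a knot of colour $4$ the non-zero
element $\obd(\pr\pr)\in C^1$ lies in both kernels, although the
homology in degree one vanishes. Taking transposes avoids that step.

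\end{document}
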